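# Strongly Koszul toric rings have quadratic Gröbner bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the toric ideal of every strongly Koszul toric ring has an explicit quadratic reverse lexicographic Gröbner basis. This answers a question posed by Herzog, Hibi and Restuccia in 2000. For arbitrary standard graded algebras, we strengthen D'Alì's sufficient Gröbner condition for strong Koszulness to a necessary and sufficient one. Finally, over every field we construct strongly Koszul algebras that are not LG-quadratic.

## 1. Introduction

Let $K$ be any field and $S=K[X]$ a polynomial ring in a finite set of variables. Let $I\subseteq (X)^2$ be a homogeneous ideal and $R=S/I$. The algebra $R$ is *strongly Koszul* with respect to $X$ if, for every $Y\subsetneq X$ and $x\in X\setminus Y$, the ideal $(Y):_R x$ is generated by variables [CDR]. The original definition of Herzog, Hibi and Restuccia [HHR] fixes an ordering of $X$ and asks this only when $x$ comes after all elements of $Y$. For a toric ring, strong Koszulness refers as usual to the semigroup generators.

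An algebra is *G-quadratic* if its defining ideal has a quadratic Gröbner basis in some linear coordinates. It is *LG-quadratic* if it is the quotient of a G-quadratic algebra by a regular sequence of linear forms. "Revlex" means degree reverse lexicographic.

### Previously known results

Call a form *tidy* if each variable divides at most one of its monomials. The best general results that I know are two theorems of D'Alì.

* **[D, Theorem B].** If $I$ has a set of tidy quadrics that is a Gröbner basis for every revlex order, then $R$ is strongly Koszul.
* **[D, Theorem D].** There are strongly Koszul algebras that are not G-quadratic. The examples are Artinian.

The toric case of the first theorem appears in [RR, EHH, MO]. Its converse fails even for toric rings [MO]. For toric rings generated by squarefree monomials, Matsuda and Ohsugi [MO] gave an exact Gröbner criterion, and showed that strong Koszulness makes all revlex initial ideals squarefree.

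These results leave open the following question of [HHR, p. 166], restated in the last section of [D].

> Does the toric ideal of a strongly Koszul toric ring have a quadratic Gröbner basis?

A positive answer was known for special classes, for example edge rings [HMO, Corollary 2.10].

### New results

Let $A\subset\mathbb Z^m$ be a finite set lying on an affine hyperplane that misses the origin. Put $H=\mathbb NA$, and let $H_k$ be the set of sums of $k$ elements of $A$. Write
$$K[A]=K[t^a:a\in A]=K[x_a:a\in A]/I_A,$$
and for $\lambda\in H$ set
$$D(\lambda)=\{a\in A:\lambda-a\in H\}.$$
Fix any total order $<$ on $\mathbb Z^m$ compatible with addition, for instance the lexicographic one. For $\mu\in H_2$ put $\mu^-=\min D(\mu)$ and $\mu^+=\max D(\mu)$.

**Theorem 1.** *Let $K[A]$ be strongly Koszul, in either of the two senses above. Take the revlex order in which $x_a<x_b$ if and only if $a<b$. Then the nonzero binomials*
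$$x_ax_b-x_{(a+b)^-}\,x_{(a+b)^+}\qquad(a,b\in A)$$
*form the reduced Gröbner basis of $I_A$. In particular, $I_A$ has a tidy quadratic revlex Gröbner basis.*

The second result turns [D, Theorem B] into a characterization. Fix a revlex order on $S$, and let $g$ be a nonzero form of positive degree. Let $x(g)$ be the smallest variable dividing $\operatorname{in}(g)$, and let $Y(g)$ be the set of variables smaller than $x(g)$. By the definition of revlex, setting the variables of $Y(g)$ to zero turns $g$ into a multiple of $x(g)$. Write this multiple as $x(g)\,g^\flat$.

Call a homogeneous Gröbner basis $\mathcal G$ of $I$ *admissible* if the following two conditions hold.

* **(Q)** For each quadric $g\in\mathcal G$, the linear form $g^\flat$ is a scalar multiple of a variable.
* **(C)** For each cubic $g\in\mathcal G$,
$$g^\flat\in I+(Y(g))+\bigl(h^\flat: h\in\mathcal G,\ \deg h=2,\ x(h)=x(g)\bigr).$$

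Nothing is required of the elements of degree at least four.

**Theorem 2.** *The following are equivalent.*

* *(a) $R$ is strongly Koszul with respect to $X$.*
* *(b) $I$ is generated by quadrics, and its reduced Gröbner basis is admissible for every revlex order.*
* *(c) $I$ is generated by quadrics, and it has an admissible Gröbner basis for every revlex order.*
* *(d) $I$ is generated by quadrics, and each ideal $(Y):_Rx$, for $Y\subsetneq X$ and $x\in X\setminus Y$, agrees in degrees $1$ and $2$ with an ideal generated by variables.*

Tidy quadrics satisfy (Q). So [D, Theorem B] is a special case of (c)⇒(a) in which (C) is vacuous.

The third result strengthens [D, Theorem D]. It shows that outside the toric case, the conclusion of Theorem 1 can fail even if one allows both liftings and changes of coordinates.

**Theorem 3.** *For every field $K$ and every $r\ge3$, there is a strongly Koszul Artinian $K$-algebra with Hilbert function $(1,3r,3r)$, defined by monomials and binomials, that is not LG-quadratic.*

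Conca found a Koszul algebra that is not LG-quadratic because no quadratic monomial ideal has its $h$-polynomial [C, Example 1.20]. He asked for an example without this numerical obstruction [C, end of §1]. Theorem 3 provides one. Indeed, for $n\ge4$, the squares of $n$ variables and the non-edges of an $n$-cycle define an algebra with Hilbert function $(1,n,n)$.

The three proofs are independent of each other and use no computer calculation.

## 2. Proof of Theorem 1

For $k\ge2$ consider the following exchange property.

> $(E_k)$ For all $\lambda\in H_k$ and $a,b\in D(\lambda)$, there are $c,d\in A$ and $\gamma\in H_{k-2}$ with $\lambda=a+c+\gamma=b+d+\gamma$.

The first lemma is essentially contained in [HHR]; see Proposition 1.4 there.

**Lemma 2.1.** *If $K[A]$ is strongly Koszul, then $(E_k)$ holds for all $k\geq 2$, and $I_A$ is generated by quadrics.*

*Proof.* The case $a=b$ of $(E_k)$ is trivial, so let $a\ne b$. Under either definition, after possibly interchanging $a$ and $b$, the ideal $(t^b):t^a$ is generated by some of the $t^c$ with $c\in A$. It contains the monomial $t^{\lambda-a}$, which is therefore divisible by one of these generators $t^c$. Write $\lambda-a=c+\gamma$ with $\gamma\in H_{k-2}$. Since $t^{a+c}\in(t^b)$, we have $a+c=b+d$ for some $d\in A$. This proves $(E_k)$.

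The ideal $I_A$ is spanned by the differences $x_au-x_bv$ of monomials with the same $A$-degree $\lambda$. Suppose $\lambda\in H_k$ with $k\ge3$. Choose $c,d,\gamma$ as in $(E_k)$, and a monomial $w$ of $A$-degree $\gamma$. Then
$$x_au-x_bv=x_a(u-x_cw)+(x_ax_c-x_bx_d)w+x_b(x_dw-v).$$
The three binomials in parentheses lie in $I_A$ and have degree less than $k$. Induction on $k$ finishes the proof. ∎

For $\mu\in H_2$, the map $a\mapsto\mu-a$ is an order-reversing involution of $D(\mu)$. Hence $\mu=\mu^-+\mu^+$.

Call a pair $a\le b$ in $A$ *extreme* if $a=(a+b)^-$ and $b=(a+b)^+$. Equivalently, $a\le e\le b$ for every $e\in D(a+b)$. The next lemma is the key step.

**Lemma 2.2.** *Assume $(E_3)$, and let $\lambda\in H_3$. There is at most one triple $a_1\le a_2\le a_3$ in $A$ with sum $\lambda$ such that $(a_1,a_2)$, $(a_2,a_3)$ and $(a_1,a_3)$ are all extreme.*

*Proof.* Put $p=\min D(\lambda)$ and $q=\max D(\lambda)$. Applying $(E_3)$ to $p$ and $q$ gives
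$$\lambda=p+c_0+s=q+d_0+s,\qquad c_0,d_0,s\in A.$$
Since $c_0,d_0\in D(\lambda)$, we have $p+c_0\le p+q\le d_0+q$. The outer terms are equal, so $c_0=q$. Thus
$$\lambda=p+s+q. \tag{1}$$
Let $(a_1,a_2,a_3)$ be a triple as in the statement. We show that it equals $(p,s,q)$.

Apply $(E_3)$ to $p$ and $a_3$:
$$\lambda=p+c+e=a_3+d+e,\qquad c,d,e\in A.$$
Then $d+e=a_1+a_2$. Since $(a_1,a_2)$ is extreme, $e\le a_2$. By (1) we also have $c+e=s+q$. Since $c\le q$, this gives $e\ge s$. Therefore $s\le a_2$.

Next apply $(E_3)$ to $q$ and $a_1$:
$$\lambda=q+c'+e'=a_1+d'+e',\qquad c',d',e'\in A.$$
Then $d'+e'=a_2+a_3$. Since $(a_2,a_3)$ is extreme, $e'\ge a_2$. By (1) we also have $c'+e'=p+s$. Since $c'\ge p$, this gives $e'\le s$. Therefore $a_2\le s$.

So $a_2=s$, and $a_1+a_3=p+q$ by (1). In particular $p\in D(a_1+a_3)$. Since $(a_1,a_3)$ is extreme, $a_1\le p$. The minimality of $p$ gives $a_1=p$, and then $a_3=q$. ∎

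*Proof of Theorem 1.* Let $\mathcal G$ be the stated set of binomials. It has one element for each non-extreme pair $a\le b$. For such a pair, with $\mu=a+b$, we have
$$\mu^-<a\le b<\mu^+.$$
So the binomial is tidy, and its revlex leading monomial is $x_ax_b$. The set $\mathcal G$ spans $(I_A)_2$, so it generates $I_A$ by Lemma 2.1.

We apply Buchberger's criterion. It suffices to treat two distinct elements of $\mathcal G$ whose leading monomials share a variable. Their S-polynomial is homogeneous of some $A$-degree $\lambda\in H_3$. Its remainder on division by $\mathcal G$ lies in $I_A$. The remainder is a linear combination of monomials of $A$-degree $\lambda$ that are divisible by no leading monomial of $\mathcal G$. By Lemma 2.2 there is at most one such monomial. Since $I_A$ contains no monomial, the remainder is zero.

Hence $\mathcal G$ is a Gröbner basis. It is reduced because its leading monomials are distinct and its trailing monomials come from extreme pairs. ∎

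**Corollary 2.3.** *Let $K[A]$ be strongly Koszul. Suppose that no point of $A$ is the midpoint of two others, as is the case for $0/1$-vectors. Then $A$ has a regular flag triangulation that is unimodular with respect to $\mathbb ZA$.*

*Proof.* Every pair $(a,a)$ is extreme, so the initial ideal in Theorem 1 is squarefree and quadratic. A squarefree initial ideal of $I_A$ is the Stanley–Reisner ideal of a regular unimodular triangulation [S, Chapter 8]. Generation in degree two says that this triangulation is flag. ∎

**Remark 2.4.** The order of the variables matters. For $N\ge 2$, the configuration $A=\{(1,i):0\le i\le N\}$ gives a Veronese ring, which is strongly Koszul [HHR]. Take a revlex order whose two smallest variables are $x_N<x_1$. Then $x_1^k\in\operatorname{in}(I_A)$ if and only if some monomial of $A$-degree $(k,k)$ is divisible by $x_N$. This happens exactly when $k\ge N$. So other revlex Gröbner bases of strongly Koszul toric rings can have arbitrarily large degree.

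## 3. Proof of Theorem 2

Fix a revlex order and a variable $x$, and let $Y$ be the set of variables smaller than $x$. We use the standard identities [HH, Lemma 4.3.7]
$$\operatorname{in}(I+(Y))=\operatorname{in}(I)+(Y),\qquad
\operatorname{in}\bigl((I+(Y)):x\bigr)=\bigl(\operatorname{in}(I)+(Y)\bigr):x. \tag{2}$$
They have a well-known consequence (compare [S, Lemma 12.1] and [EHH]). For any homogeneous Gröbner basis $\mathcal G$ of $I$,
$$(I+(Y)):x=I+(Y)+\bigl(g^\flat:g\in\mathcal G,\ x(g)=x\bigr). \tag{3}$$
Indeed, the right side is contained in the left side. By (2), the initial ideal of the left side is generated by $\operatorname{in}(I)$, by $Y$, and by the monomials $\operatorname{in}(g)/x=\operatorname{in}(g^\flat)$ with $x(g)=x$. All of these lie in the initial ideal of the right side.

**(a)⇒(b).** Strongly Koszul algebras are Koszul [HHR], so $I$ is generated by quadrics. Let $g$ belong to a reduced revlex Gröbner basis $\mathcal G$. Put $x=x(g)$ and $Y=Y(g)$. By (a), $(I+(Y)):x=I+(L)$ for some $L\subseteq X$, and this ideal contains $g^\flat$.

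Suppose that $g$ is a quadric and that the variable $z$ occurs in $g^\flat$. Then $z\in L$, so $xz\in I+(Y)$. Since $x,z\notin Y$, the first identity in (2) gives $xz\in\operatorname{in}(I)$. The monomial $xz$ occurs in $g$ and $\mathcal G$ is reduced, so $xz=\operatorname{in}(g)$. This proves (Q).

By (3), the span of $L$ equals the span of $Y$ and the forms $h^\flat$, where $h\in\mathcal G$ is a quadric with $x(h)=x$. So for a cubic $g$, the relation $g^\flat\in I+(L)$ is exactly (C).

**(b)⇒(c)** is trivial.

**(c)⇒(d).** Given $Y$ and $x$, choose a revlex order in which $Y$ is the set of variables smaller than $x$. Apply (3) to an admissible Gröbner basis. Only its quadrics and cubics contribute in degrees at most $2$. The cubics contribute redundant generators by (C), and the quadrics contribute variables by (Q).

**(d)⇒(a).** In this part all ideals are ideals of $R$. Write $T_i(M)=\operatorname{Tor}^R_i(M,K)$. We use three standard facts.

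* For a proper homogeneous ideal $J$, we have $T_1(R/J)_j=J_j/R_1J_{j-1}$.
* If a graded module $M$ is zero in degrees less than $j$, then $T_1(M)_j=0$.
* Since $R$ is defined by quadrics, $T_2(K)_j=0$ for all $j\ge3$ (see [C, §1]).

For a pair $(Y,x)$ with $x\notin Y$, put $C=(Y):x$ and $L=X\cap C$, so that $(L)\subseteq C$. For $j\ge3$ we have $T_1(R/(Y))_j=0$. Hence the sequence
$$0\to (R/C)(-1)\xrightarrow{\ x\ }R/(Y)\to R/(Y,x)\to0$$
gives an exact sequence
$$T_2(R/C)_{j-1}\to T_2(R/(Y))_j\xrightarrow{\ \rho\ }T_2(R/(Y,x))_j\to T_1(R/C)_{j-1}\to0. \tag{4}$$

We prove the following two statements together, by induction on $j\ge3$.

* $(\mathrm A_j)$: For every pair $(Y,x)$, the ideals $C$ and $(L)$ agree in degrees at most $j-1$.
* $(\mathrm B_j)$: For every $Y\subseteq X$, we have $T_2(R/(Y))_j=0$.

Statement $(\mathrm A_3)$ holds by (d). It gives $T_1(R/C)_2=0$, so every map $\rho$ is surjective for $j=3$. Start from $T_2(R)=0$ and add one variable at a time. This yields $(\mathrm B_3)$.

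Now let $j\ge4$. There is an exact sequence
$$T_2(R/(L))_{j-1}\to T_2(R/C)_{j-1}\to T_1(C/(L))_{j-1}.$$
The left term is zero by $(\mathrm B_{j-1})$. By $(\mathrm A_{j-1})$, the module $C/(L)$ is zero in degrees less than $j-1$, so the right term is zero. Hence $T_2(R/C)_{j-1}=0$, and every map $\rho$ in (4) is injective.

Adding variables one at a time now embeds $T_2(R/(Y))_j$ into $T_2(R/(X))_j=T_2(K)_j=0$. This proves $(\mathrm B_j)$. Then (4) gives $T_1(R/C)_{j-1}=0$. Thus
$$C_{j-1}=R_1C_{j-2}=(L)_{j-1},$$
which proves $(\mathrm A_j)$.

Therefore $C=(L)$ for every pair $(Y,x)$. ∎

**Corollary 3.1.** *A toric ring $K[A]$ is strongly Koszul if and only if $I_A$ is generated by quadrics and $(E_3)$ holds.*

*Proof.* Necessity is Lemma 2.1. For sufficiency, let $B\subsetneq A$ and $a\in A\setminus B$. The ideal $C=(t^b:b\in B):t^a$ is spanned by monomials. If $t^\mu\in C_2$, then some $b\in B$ lies in $D(\mu+a)$. By $(E_3)$, there are $c,d,e\in A$ with $\mu=c+e$ and $a+c=b+d$. So $t^c$ lies in $C$ and divides $t^\mu$. Hence condition (d) holds. ∎

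## 4. Proof of Theorem 3

Let $r\ge3$ and $S=K[x_i,y_i,z_i:i\in\mathbb Z/r]$. Put $V_i=\langle x_i,y_i,z_i\rangle$. Choose signs $\varepsilon_i=\pm1$ such that
$$(-2)^{3r}\prod_i\varepsilon_i\ne1\quad\text{in }K. \tag{5}$$
This is automatic in characteristic $2$. Otherwise it can be arranged by changing one sign.

Let $J$ be the ideal generated by all products $V_iV_j$ with $i\ne j$. Let $I$ be generated by $J$ and the binomials
$$y_{i+1}z_{i+1}-\varepsilon_ix_i^2,\qquad x_{i+1}z_{i+1}-y_i^2,\qquad x_{i+1}y_{i+1}-z_i^2\qquad(i\in\mathbb Z/r). \tag{6}$$
Set $R=S/I$.

The cyclic pattern in (6) is adapted from [D]. As there, we use the obstruction of Eisenbud, Reeves and Totaro [ERT], which concerns squares of linear forms. The additional step is to show that $R$ has only trivial liftings. For this we use the condition of "trivial negative tangents", known from the study of Hilbert schemes [IE, J].

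### 4.1 Basic properties

The $3r$ squares of the variables form a basis of $R_2$. Put $E_i=\langle x_i^2,y_i^2,z_i^2\rangle\subseteq R_2$. The relations give the following facts.

* **(F1)** Multiplication maps $\operatorname{Sym}^2V_i$ isomorphically onto $W_i:=E_{i-1}\oplus E_i$.
* **(F2)** $W_i\cap W_j\cap W_k=0$ for distinct $i,j,k$.
* **(F3)** $R_2=\sum_{j\ne i}W_j$ for every $i$.

The last two hold because each $E_i$ is a summand of exactly two of the spaces $W_j$. By (F3), $V_iR_2=0$ for all $i$. So $R_3=0$, and $R$ has Hilbert function $(1,3r,3r)$.

**Lemma 4.1.** *$R$ is strongly Koszul with respect to the variables.*

*Proof.* Let $x\in V_i$ be a variable, let $Y$ be a set of variables not containing $x$, and put $C=(Y):_Rx$. The ideal $C$ contains all variables outside $V_i$. By (F3), these generate an ideal containing $R_2$. So it suffices to show that $C\cap V_i$ is spanned by variables.

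The space $(Y)_2$ is spanned by some of the basis squares. Multiplication by $x$ sends $x_i,y_i,z_i$ to three distinct basis squares, up to sign. The claim follows. ∎

**Lemma 4.2.** *No nonzero linear form has square zero in $R$.*

*Proof.* The square of $\sum_i(a_ix_i+b_iy_i+c_iz_i)$ is zero exactly when, for all $i$,
$$a_i^2=-2\varepsilon_ib_{i+1}c_{i+1},\qquad b_i^2=-2a_{i+1}c_{i+1},\qquad c_i^2=-2a_{i+1}b_{i+1}.$$
Suppose that some coefficient with index $i$ is nonzero. Then at least two with index $i+1$ are nonzero, and hence all three with index $i+2$. Continuing around the cycle, all coefficients are nonzero. Multiplying the $3r$ equations and cancelling $\prod_i(a_ib_ic_i)^2$ contradicts (5). ∎

### 4.2 Homomorphisms of negative degree

For a linear functional $\alpha$ on $S_1$, let $\partial_\alpha$ be the $K$-derivation of $S$ extending $\alpha$. It induces an $S$-linear map $I\to R$ of degree $-1$.

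**Lemma 4.3.** *Every $S$-linear map $\varphi:I\to R$ of degree $-2$ is zero. Every such map of degree $-1$ is induced by some $\partial_\alpha$.*

*Proof.* Each binomial in (6) has the form $g=f'-f$ with $f\in\operatorname{Sym}^2V_j$ and $f'\in\operatorname{Sym}^2V_{j+1}$. We say that it has *type* $j$. The common image $\bar f$ of $f$ and $f'$ in $R_2$ is nonzero.

First let $\varphi$ have degree $-2$, so that $\varphi(I_2)\subseteq K$. Take nonzero $u\in V_i$, $v\in V_j$, $w\in V_k$ with $i,j,k$ distinct. The identity $w\varphi(uv)=v\varphi(uw)$ forces $\varphi(uv)=0$. Hence $\varphi(J)=0$. If $g$ has type $j$, take $0\ne u\in V_{j+2}$. Then $ug\in J$, so $u\varphi(g)=0$ and $\varphi(g)=0$. Thus $\varphi=0$.

Now let $\varphi$ have degree $-1$. For $q\in I_2$, write $\varphi(q)=\sum_k\varphi_k(q)$ with $\varphi_k(q)\in V_k$. For $u\in V_k$ we have
$$\varphi(uq)=u\,\varphi_k(q)\in W_k. \tag{7}$$
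We will use the following observation.

> $(*)$ If a linear map $\sigma:V_k\to V_k$ satisfies $v\,\sigma(w)=w\,\sigma(v)$ in $R$ for all $v,w\in V_k$, then $\sigma$ is multiplication by a scalar.

Indeed, by (F1) the identity holds in the polynomial ring $\operatorname{Sym}V_k$. Given $v\neq0$, choose $w$ independent of $v$. Then $v$ divides $\sigma(v)$. So every nonzero vector is an eigenvector of $\sigma$, which proves $(*)$.

*Step 1: the values of $\varphi$ on $J$.* Let $u\in V_i$, $v\in V_j$, $w\in V_k$ with $i,j,k$ distinct. By (7) and (F2),
$$w\,\varphi_k(uv)=\varphi(uvw)\in W_i\cap W_j\cap W_k=0.$$
So $\varphi_k(uv)=0$ by (F1). For fixed $u$, the map $v\mapsto\varphi_j(uv)$ on $V_j$ satisfies the hypothesis of $(*)$, by (7). It is therefore multiplication by a scalar $\alpha_j(u)$, which depends linearly on $u\in V_i$. By symmetry,
$$\varphi(uv)=\alpha_j(u)\,v+\alpha_i(v)\,u. \tag{8}$$
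Consequently $\varphi(uf)=\alpha_j(u)\bar f$ for all $u\in V_i$ and $f\in\operatorname{Sym}^2V_j$.

*Step 2: $\alpha_j(u)$ does not depend on $j$.* Let $g=f'-f$ have type $j$, and let $i\notin\{j,j+1\}$. For $u\in V_i$,
$$u\,\varphi_i(g)=\varphi(uf')-\varphi(uf)=\bigl(\alpha_{j+1}(u)-\alpha_j(u)\bigr)\bar f.$$
If $\varphi_i(g)\ne0$, the left side spans a three-dimensional space as $u$ varies, by (F1). The right side stays in a line. Hence
$$\varphi_i(g)=0\quad\text{and}\quad\alpha_{j+1}(u)=\alpha_j(u). \tag{9}$$
Taking $j=i+1,\dots,i+r-2$ shows that $\alpha_j(u)$ has the same value $\alpha(u)$ for all $j\ne i$. This defines a linear functional $\alpha$ on $S_1=\bigoplus_iV_i$. By (8), $\varphi$ and $\partial_\alpha$ agree on $J$.

Replace $\varphi$ by $\varphi-\partial_\alpha$, so that $\varphi(J)=0$. It remains to show that $\varphi=0$.

*Step 3: the values of $\varphi$ on the binomials.* Fix $k$. Each monomial $m\in\operatorname{Sym}^2V_k$ occurs in exactly one binomial of (6). Rescale that binomial to $g_m=m-m'$, where $m'\in\operatorname{Sym}^2V_{k\pm1}$. Define a linear map $\psi:\operatorname{Sym}^2V_k\to V_k$ by $\psi(m)=\varphi_k(g_m)$.

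For $u\in V_k$ we have $um'\in J$, so $\varphi(um)=\varphi(ug_m)=u\,\psi(m)$. By linearity,
$$u\,\psi(vw)=\varphi(uvw)=v\,\psi(uw)\qquad(u,v,w\in V_k).$$
By $(*)$, $\psi(vw)\in Kv$, and by symmetry $\psi(vw)\in Kw$. So $\psi(vw)=0$ whenever $v$ and $w$ are independent. Such products span $\operatorname{Sym}^2V_k$, because $v^2=v(v+w)-vw$. Thus $\psi=0$.

This holds for every $k$. So $\varphi_j(g)=\varphi_{j+1}(g)=0$ for each binomial $g$ of type $j$. The other components of $\varphi(g)$ vanish by (9), which was proved for every map of degree $-1$. Hence $\varphi=0$. ∎

### 4.3 Liftings

The next lemma follows from Lemma 4.3 by a standard deformation argument.

**Lemma 4.4.** *Let $B$ be a standard graded algebra. Let $t_1,\dots,t_c\in B_1$ be a regular sequence with $B/(t_1,\dots,t_c)\cong R$. Then $B$ is isomorphic, as a graded algebra, to the polynomial ring $R[t_1,\dots,t_c]$.*

*Proof.* Put $P=S[t_1,\dots,t_c]$ and $\mathfrak t=(t_1,\dots,t_c)P$. Write $B=P/I'$, where $I'$ maps onto $I$ modulo $\mathfrak t$. Regularity gives $\operatorname{Tor}_1^P(B,P/\mathfrak t)=0$, so $I'/\mathfrak tI'\cong I$. Hence $I'$ is generated by quadrics, and each $q\in I_2$ has a unique lift
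$$\tilde q=q+\sum_kt_k\,\beta_k(q)+\sum_{k\le l}t_kt_l\,\gamma_{kl}(q)\in I'_2.$$
Here $\beta_k:I_2\to S_1$ and $\gamma_{kl}:I_2\to K$ are linear maps. Regularity also implies that $\mathfrak t^sB/\mathfrak t^{s+1}B$ is a free $R$-module on the monomials of degree $s$ in the $t_k$ [BH, Theorem 1.1.8].

Suppose that $\sum_ih_iq_i=0$ with $h_i\in S$ and $q_i\in I_2$. The element $\sum_ih_i\tilde q_i$ is zero in $B$. Reading this in $\mathfrak tB/\mathfrak t^2B$ gives $\sum_ih_i\beta_k(q_i)=0$ in $R$ for every $k$. So $\beta_k$ extends to an $S$-linear map $I\to R$ of degree $-1$. By Lemma 4.3, $\beta_k=\partial_{\alpha_k}$ on $I_2$ for some functional $\alpha_k$.

Apply the automorphism of $P$ that fixes the $t_k$ and sends $v\in S_1$ to $v-\sum_k\alpha_k(v)t_k$. It sends $\tilde q$ to an element congruent to $q$ modulo $\mathfrak t^2$. So we may assume that all $\beta_k$ are zero.

The same argument in $\mathfrak t^2B/\mathfrak t^3B$ now shows that each $\gamma_{kl}$ extends to an $S$-linear map $I\to R$ of degree $-2$. By Lemma 4.3, $\gamma_{kl}=0$. Therefore $I'=IP$. ∎

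*Proof of Theorem 3.* By Lemma 4.1, $R$ is strongly Koszul. Suppose that it is LG-quadratic. By Lemma 4.4, there is a polynomial extension $P=S[t_1,\dots,t_c]$ such that $IP$ has a quadratic initial ideal, for some linear coordinates of $P$ and some term order.

By Gaussian elimination, the subspace $S_1\subseteq P_1$ has a basis $v_1,\dots,v_n$ with distinct leading variables $\eta_1>\dots>\eta_n$. Since $R_3=0$, we have $v_n^3\in I$, so $\eta_n^3\in\operatorname{in}(IP)$. The initial ideal is quadratic, so $\eta_n^2=\operatorname{in}(q)$ for some $q\in(IP)_2=I_2$.

Write $q$ as a linear combination of the products $v_iv_j$ with $i\le j$. Their leading monomials $\eta_i\eta_j$ are distinct, and $\eta_n^2$ is the smallest of them. Hence $q$ is a nonzero scalar multiple of $v_n^2$. This contradicts Lemma 4.2. ∎
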